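\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}\,}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\Z{\mathcal Z}
\def\A{\mathcal A}
\def\D{\mathfrak D}
\def\bu{\mathbf u}
\def\bU{\mathbf U}
\def\bF{\mathbf F}
\def\cz{\mathbb C}
\def\rz{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Large $N$ limit of lattice Yang--Mills dynamics\\ and propagation of Wigner measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real-time dynamics of $U(N)$ lattice gauge theory in the 't~Hooft limit, in any dimension and at any coupling. Adapting a method of Ammari and Nier for bosons, we associate Wigner measures with arbitrary sequences of states of energy $O(N^2)$. We prove that these measures are transported, for all times, by a flow on a space of master fields. We also prove a commutator bound of order $N^{-2}$, uniform in the volume, which shows that scrambling takes a time at least of order $\log N$. When the initial state is the strong coupling vacuum, the limit is given by an explicit differential equation over the free group and is valid up to times of order $\log N$. It does not depend on the size of the lattice, so the Eguchi--Kawai reduction holds for this evolution at every coupling.
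\end{abstract}

\section{Introduction}

The study of gauge theories with a large number $N$ of colours goes back to \cite{tH}. For the Hamiltonian lattice theory of \cite{KoSu}, it was argued in \cite{JeSa}, and systematically by Yaffe \cite{Yaf}, that $N\to\infty$ is a classical limit with $N^{-2}$ in the role of Planck's constant. Wilson loops should stop fluctuating and follow a classical flow. Two further predictions accompany this picture. The limit should not depend on the size of the lattice as long as the centre symmetry is unbroken (\cite{EgKa}, \cite{KUY}), a proviso which was found to fail in equilibrium at weak coupling \cite{BHN}. Moreover, a small perturbation should need a time at least of order $\log N$ to spread over the $N^2$ degrees of freedom \cite{SeSu}. The arguments for these predictions are formal.

Rigorous work has concentrated on the Euclidean theory, in two dimensions \cite{Lev} or at strong coupling (see for example \cite{Cha}, \cite{Jaf}, \cite{SZZ}). In real time, the infinite volume dynamics was constructed at fixed $N$ in \cite{GrRu} by means of Lieb--Robinson bounds. The constants in such bounds grow with the norm of the plaquette term, which is here of order $N^2$. Logarithmic lower bounds on the scrambling time were proved for the SYK model \cite{Luc} and for a simplified matrix model \cite{LuOs}. Apart from the one-plaquette model, which reduces to free fermions, we know of no convergence theorem for the interacting dynamics, even for short times or at strong coupling.

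For bosons in the mean field limit, the corresponding question was answered by Ammari and Nier \cite{AmNi1}, \cite{AmNi2}, who built on the expansion of \cite{FGS}. They describe an arbitrary sequence of states by a Wigner measure and expand the evolved observable in a Dyson series which converges uniformly in the small parameter. The terms of this series lie outside the class of symbols defining the measure, so they isolate a property $(P)$ which permits the limit to be taken term by term. The resulting series is the expansion of the classical flow.

\bigskip

In this paper that scheme is carried out for lattice gauge theory, at every coupling and for all times. The only assumption on the states is that their energy is $O(N^2)$. The link variables and the electric fields are treated as matrices with operator entries. This point of view appears in the physics of matrix models (\cite{GoGr}, \cite{HaSc}), and in \cite{Bia}, \cite{Shl} for group representations and for free bosons. Three facts make it effective here. The Heisenberg equations have a stability estimate in operator norm which involves neither $N$ nor the size of the electric field. The energy bound implies the property $(P)$. Finally, near the strong coupling vacuum the electric fields are almost orthogonal projections.

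The lattice spacing is fixed throughout. We do not identify the limit of the interacting ground state, and we make no claim about the Euclidean theory.

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$ and $L\ge1$. A direction is an element $a\in\{\pm1,\dots,\pm d\}$, and $\hat a$ is the corresponding signed unit vector. The oriented link $e=(x,a)$ goes from $x$ to $x+\hat a$, and its reverse is $\bar e=(x+\hat a,-a)$. The set of links with $a>0$ is denoted by $\E$. A path $\gamma$ is a sequence of $|\gamma|$ consecutive oriented links, a loop is a closed path, and $n_\gamma(e)$ counts the occurrences of $e$ or $\bar e$ in $\gamma$. For $e=(x,a)$ and $b\neq\pm a$, let $(e,b)$ be the loop starting at $x$ with steps $a,b,-a,-b$. The plaquettes $\sigma$ are these loops for $0<a<b$. Given unitaries $(u_e)_{e\in\E}$, we set $u_{\bar e}=u_e^*$ and write $u_\gamma$ for the ordered product along $\gamma$.

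The Hilbert space is $\H=L^2(U(N)^{\E})$, with the normalized Haar measure. An operator on $\cz^N\otimes\H$ is viewed as an $N\times N$ matrix of operators on $\H$. The normalized partial trace over $\cz^N$ is denoted by ${\rm tr}$; it is unital and completely positive. The symbol $\Tr$ is the trace on $\H$. The link variable $U_e$ is a unitary operator on $\cz^N\otimes\H$, and the Wilson loops are $W_\gamma=\tr U_\gamma$.

Let $(\tau_\alpha)$ be a Hilbert--Schmidt orthonormal basis of Hermitian $N\times N$ matrices. Then
\begin{equation}\label{flip}
\sum_\alpha\tau_\alpha\otimes\tau_\alpha=\Sigma,\qquad \sum_\alpha\tau_\alpha^2=N,\qquad N\sum_\alpha\tau_\alpha\,\tr(\tau_\alpha A)=A,
\end{equation}
where $\Sigma$ is the flip on $\cz^N\otimes\cz^N$. For an oriented link $e$, the substitution $U_e\to g^{-1}U_e$ defines a unitary representation $\pi_e(g)$ of $U(N)$ on $\H$. The representations attached to distinct oriented links commute. Writing $\pi_e(e^{is\tau_\alpha})=e^{-isJ_e^\alpha}$, we have
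\begin{equation}\label{ccr}
[J_e^\alpha,U_e]=\tau_\alpha U_e,\qquad [J^\alpha_e,U_{\bar e}]=-U_{\bar e}\tau_\alpha .
\end{equation}
The Casimir operator and the electric field are
$$
\mathcal C_e=\sum_\alpha (J_e^\alpha)^2,\qquad E_e=\frac1N\sum_\alpha\tau_\alpha\otimes J_e^\alpha,\qquad P_e=E_e-\frac12 .
$$
They preserve the finite dimensional Peter--Weyl blocks. Hence they are essentially self-adjoint on polynomials in the entries of the link variables, and on smooth functions. The Kogut--Susskind Hamiltonian is
\begin{equation}\label{ham}
H=\frac1{2N}\sum_{e\in\E}\mathcal C_e-\beta N^2\sum_\sigma(W_\sigma+W_\sigma^*),\qquad\beta\in\rz,
\end{equation}
and $X(t)=e^{itH}Xe^{-itH}$ denotes the Heisenberg evolution. The 't~Hooft limit is $N\to\infty$ with $\beta$ fixed.

Since $U_ee^{-is\tau}=e^{-isU_e\tau U_e^*}U_e$, one has $E_{\bar e}=-N^{-1}\sum_\alpha U_e^*\tau_\alpha U_eJ_e^\alpha$. Together with (\ref{flip}) and (\ref{ccr}), this gives
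\begin{equation}\label{ident}
E_{\bar e}=1-U_e^*E_eU_e,\qquad \tr E_e^2=N^{-3}\mathcal C_e,\qquad [E_e,W_\gamma]=N^{-2}\nabla_eU_\gamma,
\end{equation}
where
$$
\nabla_eu_\gamma=\sum_{\gamma=\gamma'e\gamma''}u_{e\gamma''\gamma'}-\sum_{\gamma=\gamma'\bar e\gamma''}u_{\gamma''\gamma'\bar e},
\qquad \|\nabla_eu_\gamma\|\le n_\gamma(e).
$$

We now describe the limiting dynamics. A {\it field} $\bu=(u_e,p_e)_{e\in\E}$ consists of unitary operators $u_e$ and self-adjoint, possibly unbounded, operators $p_e$ on a separable Hilbert space. No commutation relation is imposed. An example is the quantum field $\bU=(U_e,P_e)_{e\in\E}$. The field equations are
\begin{equation}\label{ym}
\dot u_e=ip_eu_e,\qquad \dot p_e=\Phi_e(u):=i\beta\sum_{b\ne\pm a}\big(u_{(e,b)}-u_{(e,b)}^*\big),\qquad e=(x,a)\in\E .
\end{equation}
A solution is a strongly continuous family of unitaries satisfying their integral form
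\begin{equation}\label{mild}
u_e(t)=e^{itp_e}u_e+i\int_0^te^{i(t-s)p_e}B_e(s)u_e(s)\,ds,\qquad B_e(t)=\int_0^t\Phi_e(u(s))\,ds,
\end{equation}
and we put $p_e(t)=p_e+B_e(t)$. Every field is the initial value of a unique global solution $\bu(t)$, by Lemma~\ref{dyson} below.

Let $\mathcal B$ be the algebra of functions $f(x)=\int e^{isx}d\nu(s)$ with $\int(1+|s|)\,d|\nu|<\infty$. A {\it word} $w$ is a finite formal product of letters $u_e$, $u_e^*$ and $f(p_e)$, with $e\in\E$ and $f\in\mathcal B$. It is {\it localized} if all its functions $f$ vanish at infinity. Its value on a field is the bounded operator $w(\bu)$, and its quantization is
$$
w^N=\tr w(\bU)\in\mathcal L(\H).
$$
These observables include the Wilson loops, with or without electric insertions. Fix $\chi\in C_c^\infty(\rz;[0,1])$ equal to $1$ on $[-1,1]$. Let $w_R$ be the localized word obtained by replacing each $f$ with $f\chi(\cdot/R)$. Then $w_R(\bu)\to w(\bu)$ strongly as $R\to\infty$.

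Let $\A$ be the full unital free product, over $e\in\E$, of the $C^*$-algebras $C(S^1)$ (functions of $u_e$) and $C(\rz\cup\{\infty\})$ (functions of $p_e$). It is separable, the localized words span a dense subalgebra, and every field defines a representation of it. The phase space $\Z$ is the set of states of $\A$ of the form
$$
z(w)=\la\xi,w(\bu)\xi\ra,
$$
with $\bu$ a field and $\xi$ a unit vector. Its points are called {\it master fields}, and it carries the weak-$*$ topology. The formula extends $z$ to all words, independently of $(\bu,\xi)$, because $z(w)=\lim_Rz(w_R)$. The flow is defined by
$$
\bF_t(z)(w)=\la\xi,w(\bu(t))\xi\ra .
$$
Lemma~\ref{dyson} will show that $(\bF_t)_{t\in\rz}$ is a well defined group of Borel maps of $\Z$.

\section{Results}

The parameter $N$ runs through a sequence of integers tending to infinity, and $\rho_N$ is a density matrix on $\H$. It may be gauge invariant, but this is never used. Our condition on the states is
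$$
\exists c>0,\ \forall N:\qquad \Tr[\rho_NH]\le cN^2 .\eqno(H0)
$$
By (\ref{ident}) and $\|W_\sigma\|\le1$, it is equivalent to $\sup_N\Tr[\rho_N\,\tr P_e^2]<\infty$ for all $e\in\E$.

A Borel probability measure $\mu$ on $\Z$ is the {\it Wigner measure} of $(\rho_N)$ if
\begin{equation}\label{wigner}
\lim_{N\to\infty}\Tr[\rho_N\,w_1^N\cdots w_k^N]=\int_\Z z(w_1)\cdots z(w_k)\,d\mu(z)
\end{equation}
for all $k$ and all localized words $w_1,\dots,w_k$. There is at most one such measure, by the Stone--Weierstrass theorem. By analogy with \cite{AmNi2}, we say that the sequence has the property $(P)$ when (\ref{wigner}) holds for all words.

\begin{thm}\label{main}
Fix $d\ge2$, $L\ge1$ and $\beta\in\rz$, and let $(\rho_N)$ satisfy $(H0)$. Then some subsequence has a Wigner measure. Along any subsequence with Wigner measure $\mu$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\Tr\big[\rho_N\,w_1^N(t_1)\cdots w_k^N(t_k)\big]=\int_\Z\prod_{j=1}^k\bF_{t_j}(z)(w_j)\,d\mu(z)
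\end{equation}
for all words $w_1,\dots,w_k$ and all $t_1,\dots,t_k\in\rz$.
\end{thm}

\begin{remark}\label{push}
With equal times, (\ref{limit}) says that $e^{-itH}\rho_Ne^{itH}$ has the Wigner measure $\mu_t=(\bF_t)_*\mu$. No further extraction is needed.
\end{remark}

\begin{cor}
If $(\rho_N)$ satisfies $(H0)$ and has the Wigner measure $\delta_z$, then the Wilson loops factorize at all times:
$$
\lim_{N\to\infty}\Tr\big[\rho_N\,|W_\gamma(t)-\bF_t(z)(u_\gamma)|^2\big]=0 .
$$
\end{cor}
\proof Expand the square and use (\ref{limit}) with $k=1$ and $k=2$. \fin

The next results are quantitative and uniform in $L$. Set
$$
\kappa=4\sqrt{(d-1)|\beta|}.
$$
Call two links adjacent when they lie on a common plaquette, and let $r(\gamma,\gamma')$ be the resulting graph distance between the sets of links of two paths.

\begin{thm}\label{comm}
For all $N$, $L$ and $t$, every loop $\gamma$ and every path $\gamma'$,
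\begin{equation}\label{lr}
\big\|[U_{\gamma'}(t),W_\gamma]\big\|\le\frac{|\gamma|\,|\gamma'|}{N^2}\sum_{n\ge r(\gamma,\gamma')}\frac{\kappa^{2n}|t|^{2n+1}}{(2n+1)!}.
\end{equation}
If $\gamma'$ is a loop, the same bound holds for $[W_{\gamma'}(t),W_\gamma]$.
\end{thm}

\begin{remark}
The sum is at most $|t|\exp(3\kappa|t|-2r(\gamma,\gamma'))$, so (\ref{lr}) is a Lieb--Robinson bound with a velocity independent of $N$. The sum is also at most $|t|e^{\kappa|t|}$. Hence, for every link $e$ and every unit vector $\psi\in\H$,
$$
\frac1{N^2}\sum_{i,j}\big\|[\sqrt N\,U_e(t)_{ij},NW_\gamma]\psi\big\|^2\le\frac{|\gamma|^2\,t^2e^{2\kappa|t|}}{N^2}.
$$
The operators $\sqrt N(U_e)_{ij}$ and $NW_\gamma$ are normalized to have fluctuations of order one under the Haar measure. The left side is thus the usual measure of the fraction of the $N^2$ entries reached by the perturbation. It tends to zero for $|t|\le c\log N$ when $c\kappa<1$. This is a lower bound on the scrambling time of the order conjectured in \cite{SeSu}. It holds in every state, with a rate fixed by the lattice and not by the temperature.
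\end{remark}

The strong coupling vacuum is the constant function $\Omega=1$, the ground state of (\ref{ham}) at $\beta=0$. Its evolution at any $\beta$ has an explicit limit. Let $\mathbb F_d$ be the free group on $g_1,\dots,g_d$, with $g_{-a}=g_a^{-1}$. On $\ell^2(\mathbb F_d)$, let $u_a\delta_g=\delta_{g_ag}$, and let $q_a$ be the projection onto the reduced words beginning with $g_a$. Let $u_a(t)$ be the solution of (\ref{ym}) for $L=1$, that is
\begin{equation}\label{master}
\dot u_a=ip_au_a,\qquad \dot p_a=i\beta\sum_{b\neq\pm a}\big(u_au_bu_a^*u_b^*-u_bu_au_b^*u_a^*\big),\qquad 1\le a\le d,
\end{equation}
with $u_{-a}(t)=u_a(t)^*$, $u_a(0)=u_a$ and $p_a(0)=q_a-\frac12$. This is an ordinary differential equation for bounded operators. For a loop $\gamma$ with steps $a_1,\dots,a_n$, set
$$
\mathsf w_\gamma(t)=\la\delta_1,u_{a_1}(t)\cdots u_{a_n}(t)\,\delta_1\ra .
$$

\begin{thm}\label{vac}
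There is a constant $C_d$, depending only on $d$, such that for all $N$, $L$, $\beta$, $t$ and every loop $\gamma$,
\begin{align}
\big|\la\Omega,W_\gamma(t)\Omega\ra-\mathsf w_\gamma(t)\big|&\le C_d\,|\gamma|\,(1+|t|)\,e^{\kappa|t|}\,N^{-1/2},\label{mean}\\
\big\|\big(W_\gamma(t)-\la\Omega,W_\gamma(t)\Omega\ra\big)\Omega\big\|&\le|\gamma|\cosh(\kappa t)\,N^{-1}.\label{var}
\end{align}
\end{thm}

We do not expect the exponent in (\ref{mean}) to be optimal.

\begin{cor}
Let $\gamma$ be a loop of $\mathbb Z^d$, projected onto $\Lambda$, and let $c>0$ satisfy $2c\kappa<1$. The difference between the values of $\la\Omega,W_\gamma(t)\Omega\ra$ on the torus of side $L$ and on the one-site lattice tends to zero as $N\to\infty$, uniformly in $L\ge1$ and $|t|\le c\log N$.
\end{cor}
\proof The function $\mathsf w_\gamma$ does not depend on $L$. Apply (\ref{mean}) twice. \fin

\section{A criterion for the property $(P)$}

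For an operator $X$ on $\cz^N\otimes\H$, let $X_1$ and $X_2$ be its copies on $\cz^N\otimes\cz^N\otimes\H$, acting on the first and on the second factor $\cz^N$. In this section constants do not depend on $N$ or $R$ unless indicated.

\begin{lem}\label{two}
Let $v,w$ be words, and let $f\in\mathcal B$ be associated with the measure $\nu$. Then
\begin{equation}\label{twolegs}
\big\|[f(P_e)_1,w(\bU)_2]\big\|\le\frac{C_w}N\int|s|\,d|\nu|,\qquad \big\|[v(\bU)_1,w(\bU)_2]\big\|\le\frac{C_{v,w}}N .
\end{equation}
In particular $\|[v^N,w^N]\|\le C_{v,w}/N$.
\end{lem}
\proof All letters preserve the polynomial vectors, on which we compute. We have
$$
[(P_e)_1,X_2]=\frac1N\sum_\alpha(\tau_\alpha)_1[J_e^\alpha,X]_2 .
$$
This vanishes when $X$ is a letter attached to another link of $\E$. By (\ref{flip}) and (\ref{ccr}), it equals $N^{-1}\Sigma X_2$ for $X=U_e$, and $-N^{-1}X_2\Sigma$ for $X=U_e^*$.

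The operator $P_e$ commutes with the representation $g\otimes\pi_e(g)$, whose generators are $\tau_\alpha-J_e^\alpha$. So for $X=h(P_e)$ with $h$ bounded we have $[J_e^\alpha,X]=[\tau_\alpha,X]$, and the commutator equals $N^{-1}[\Sigma,X_2]$. The Leibniz rule now gives $\|[(P_e)_1,w(\bU)_2]\|\le C_w/N$. Therefore $\|[e^{is(P_e)_1},w(\bU)_2]\|\le C_w|s|/N$, and integration in $s$ proves the first bound.

The entries of the link variables commute with each other. The second bound therefore follows from the first, from its version with the two factors exchanged, and from the Leibniz rule. Finally, $[v^N,w^N]$ is the normalized partial trace of $[v(\bU)_1,w(\bU)_2]$ over both factors. \fin

Let $\phi_N(X)=\Tr[\rho_N\,\tr X]$ and $g_R=(1-\chi(\cdot/R))^2$. The state $\phi_N$ is not a trace. Thus $(H0)$ does not immediately control the electric field after multiplication by a word. The next lemma provides this control.

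\begin{l em}
\end{l em}
\begin{lem}\label{tight}
Assume $(H0)$. For every word $w$, every $e\in\E$ and all $R\ge1$,
$$
\phi_N\big(w(\bU)^*g_R(P_e)w(\bU)\big)\le C_w/R .
$$
\end{lem}
\proof For two matrices with operator entries, set $(X\circ Y)_{ik}=\sum_jY_{jk}X_{ij}$. This is the matrix product with the entries multiplied in the opposite order. The difference $XY-X\circ Y$ is the unnormalized partial trace of $[X_1,Y_2]\Sigma$ over the second factor. Hence
\begin{equation}\label{opp}
\|XY-X\circ Y\|\le N\|[X_1,Y_2]\| .
\end{equation}
Take $X=w(\bU)$ and $G=g_R(P_e)$. The measure associated with $g_R$ has first absolute moment $O(1/R)$. So (\ref{twolegs}) and (\ref{opp}) give
$$
\|GX-G\circ X\|\le C_w/R,\qquad\|X\circ X^*\|\le C_w .
$$
Moreover
$$
\tr\big(X^*(G\circ X)\big)=\frac1N\sum_{i,j,k}(X^*)_{ki}X_{jk}G_{ij}=\tr\big((X\circ X^*)G\big).
$$
By the Cauchy--Schwarz inequality, $\phi_N(X^*GX)\le C_w\phi_N(G^2)^{1/2}+C_w/R$. We conclude with $G^2\le P_e^2/R^2$ and $(H0)$. \fin

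\begin{prop}\label{propP}
Assume $(H0)$. Then\\
(i) some subsequence has a Wigner measure,\\
(ii) every subsequence with a Wigner measure has the property $(P)$.
\end{prop}
\proof (i) Consider the $C^*$-algebra of bounded sequences $(X_N)$ of operators on the spaces $\H$, modulo the sequences tending to zero in norm. The map $w\mapsto(w^N)$ extends to a unital positive map $\Theta$ from $\A$ to this algebra. By Lemma~\ref{two}, its range generates a separable commutative $C^*$-algebra $\mathfrak C$. Along a subsequence, $\Tr[\rho_NX_N]$ converges to a state of $\mathfrak C$, that is, to a probability measure on its characters. A character composed with $\Theta$ is a state of $\A$. The image measure $\mu$, on the compact space of all states of $\A$, satisfies (\ref{wigner}) for localized words.

It remains to show that $\mu(\Z)=1$. In the GNS representation of a state $z$, the operator $g_R(p_e)$ converges strongly, as $R\to\infty$, to the spectral projection of $p_e$ at the point $\infty$. The representation comes from a field exactly when all these projections vanish. Thus $z\in\Z$ if and only if $\lim_Rz(w^*g_R(p_e)w)=0$ for all $e$ and all $w$ in a fixed countable total family of localized words. In particular $\Z$ is a Borel set. The element $w^*g_R(p_e)w$ is a linear combination of localized words, so Lemma~\ref{tight} gives
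$$
\int z\big(w^*g_R(p_e)w\big)\,d\mu\le C_w/R .
$$
Fatou's lemma yields $\mu(\Z)=1$.

(ii) Write $w=a_1\cdots a_n$ and $w_R=a_1^R\cdots a_n^R$ as products of letters. Then
$$
w-w_R=\sum_ja_1^R\cdots a_{j-1}^R\,(a_j-a_j^R)\,a_{j+1}\cdots a_n .
$$
The last factor is a word which does not depend on $R$. The difference $a_j-a_j^R$ vanishes unless $a_j=f(p_e)$, and then $|a_j-a_j^R|^2\le\|f\|_\infty^2\,g_R(p_e)$. Lemma~\ref{tight} and the Schwarz inequality $|\tr X|^2\le\tr|X|^2$ give
$$
\Tr\big[\rho_N|w^N-w_R^N|^2\big]\le\phi_N\big(|w(\bU)-w_R(\bU)|^2\big)\le C_w/R .
$$
In the product $w_1^N\cdots w_k^N$, replace the factors one at a time by their localized versions. By Lemma~\ref{two}, each difference can be commuted next to $\rho_N$ at a cost $C_R/N$. Therefore
$$
\limsup_N\big|\Tr[\rho_N\,w_1^N\cdots w_k^N]-\Tr[\rho_N\,w_{1,R}^N\cdots w_{k,R}^N]\big|\le CR^{-1/2}.
$$
On the other side, $z(w_R)\to z(w)$ boundedly on $\Z$. Apply (\ref{wigner}) to the localized words and let $R\to\infty$. \fin

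\section{Proof of Thm.~\ref{main}}

\begin{definition}
A Dyson term is a function of $t\in\rz$ and of a field $\bu$ of the form
\begin{equation}\label{term}
\int_{\rz^m}v_0\,e^{is_1p_{e_1}}v_1\cdots e^{is_mp_{e_m}}v_m\;d\nu_t(s).
\end{equation}
Here the $v_j$ are products of letters $u_e,u_e^*$. The complex measures $\nu_t$ depend measurably on $t$, have locally bounded total variation, and do not depend on $\bu$. We denote by $\D$ the set of norm limits of finite sums of Dyson terms, the convergence being uniform over all fields and over bounded time intervals.
\end{definition}

The class $\D$ is stable under sums, products, adjoints, the map $X\mapsto\int_0^tX(s)\,ds$, and uniform limits in the above sense. For $X\in\D$ and $z\in\Z$ represented by $(\bu,\xi)$, put $z(X(t))=\la\xi,X(t,\bu)\xi\ra$. This number is determined by the values of $z$ on words, and it is a Borel function of $z$.

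We also introduce the matrix indexed by $\E$
$$
M_{ee'}=2|\beta|\sum_\sigma n_\sigma(e)n_\sigma(e').
$$
It is symmetric with nonnegative entries. Since $\sum_\sigma n_\sigma(e)=2(d-1)$, its row sums equal $\kappa^2$. Set
$$
\mathsf c(t)=\sum_{n\ge0}\frac{t^{2n}M^n}{(2n)!},\qquad \mathsf s(t)=\sum_{n\ge0}\frac{|t|^{2n+1}M^n}{(2n+1)!}.
$$

\begin{lem}\label{stab}
Let $\bu(t)$ and $\tilde\bu(t)$ solve (\ref{mild}) on Hilbert spaces $\K$ and $\tilde\K$. Let $T:\tilde\K\to\K$ be bounded and map $D(\tilde p_e)$ into $D(p_e)$, with $p_eT-T\tilde p_e$ bounded, for each $e\in\E$. Put
$$
x_e(t)=\|u_e(t)T-T\tilde u_e(t)\|,\qquad y_e(t)=\|p_e(t)T-T\tilde p_e(t)\| .
$$
Then, entry by entry,
\begin{equation}\label{gron}
x(t)\le\mathsf c(t)x(0)+\mathsf s(t)y(0),\qquad y(t)\le M\mathsf s(t)x(0)+\mathsf c(t)y(0).
\end{equation}
Moreover, for every path $\gamma$,
\begin{equation}\label{path}
\|u_\gamma(t)T-T\tilde u_\gamma(t)\|\le\sum_{e\in\E}n_\gamma(e)x_e(t).
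\end{equation}
\end{lem}
\proof By unitarity, $x_e=\|T-u_e^*T\tilde u_e\|=\|u_e^*T-T\tilde u_e^*\|$. A telescopic sum then gives (\ref{path}).

Take $t\ge0$; negative times are treated in the same way. The operator $e^{-itp_e}u_e(t)$ is strongly differentiable, with derivative $ie^{-itp_e}B_e(t)u_e(t)$, and similarly for $\tilde\bu$. The operator $e^{-itp_e}Te^{it\tilde p_e}$ has the strong derivative $-ie^{-itp_e}(p_eT-T\tilde p_e)e^{it\tilde p_e}$. Hence, weakly,
\begin{equation}\label{key}
\frac d{dt}\,u_e(t)^*T\tilde u_e(t)=-i\,u_e(t)^*\big(p_e(t)T-T\tilde p_e(t)\big)\tilde u_e(t).
\end{equation}
It follows that $x_e(t)\le x_e(0)+\int_0^ty_e$. The size of $p_e$ does not enter this inequality.

The loops $(e,b)$ correspond one to one to the occurrences of $e$ or $\bar e$ in the plaquettes. So (\ref{path}) gives $\|\Phi_e(u)T-T\Phi_e(\tilde u)\|\le(Mx)_e$, and therefore $y(t)\le y(0)+\int_0^tMx$. Iterating the two integral inequalities proves (\ref{gron}). \fin

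\begin{lem}\label{dyson}
Every field is the initial value of a unique global solution of (\ref{mild}). For every word $w$, the function $(t,\bu)\mapsto w(\bu(t))$ belongs to $\D$. The maps $\bF_t$ are well defined and form a group of Borel maps of $\Z$.
\end{lem}
\proof Uniqueness is Lemma~\ref{stab} with $T=1$. For existence, start from $u_e^{(0)}(t)=u_e$. Given $u^{(n)}$, put
$$
B_e^{(n)}(t)=\int_0^t\Phi_e(u^{(n)}(s))\,ds,\qquad b_e(s)=e^{-isp_e}B_e^{(n)}(s)e^{isp_e},
$$
and define
\begin{equation}\label{series}
u_e^{(n+1)}(t)=e^{itp_e}\sum_{m\ge0}i^m\int_0^tds_1\cdots\int_0^{s_{m-1}}ds_m\;b_e(s_1)\cdots b_e(s_m)\,u_e .
\end{equation}
This solves the first equation of (\ref{mild}) with $B_e$ replaced by $B_e^{(n)}$. It is unitary because $B_e^{(n)}$ is self-adjoint. Hence $\|B_e^{(n)}(t)\|\le4(d-1)|\beta||t|$ at each step, and (\ref{series}) converges uniformly over all fields. By induction, $u_e^{(n)}\in\D$.

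The identity (\ref{key}) applies to $u^{(n+1)}$ and $u^{(n)}$ with $T=1$, since its proof does not use the formula for $B_e$. It gives
$$
\max_e\|u_e^{(n+1)}(t)-u_e^{(n)}(t)\|\le\kappa^2\int_0^tds\int_0^sds'\,\max_e\|u_e^{(n)}(s')-u_e^{(n-1)}(s')\| .
$$
So the left side is at most $2(\kappa t)^{2n}/(2n)!$. The limit solves (\ref{mild}), and both $u_e(t)$ and $B_e(t)$ belong to $\D$.

For a letter $f(p_e)$, write $f(p_e(t))=\int e^{is(p_e+B_e(t))}d\nu(s)$. The region $|s|>S$ contributes at most $|\nu|(\{|s|>S\})$ in norm. For $|s|\le S$, expand the exponential in its Dyson series with respect to $B_e(t)$. The term of order $m$ has norm at most $(S\|B_e(t)\|)^m/m!$. Thus $f(p_e(t))\in\D$, and products give all words.

It follows that $\bF_t(z)$ does not depend on the representation of $z$ and is Borel in $z$. The first equation of (\ref{mild}) is equivalent to $\dot u_e=ip_e(t)u_e$ tested against the fixed domain $D(p_e)$. In that form the system is autonomous, so uniqueness gives the group law. \fin

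\begin{lem}\label{heis}
The Heisenberg operators $(U_e(t),P_e(t))_{e\in\E}$ form the solution of (\ref{mild}) with initial field $\bU$.
\end{lem}
\proof The operator $H$ is a multiple of the Laplacian plus a smooth potential on a compact manifold. So $e^{itH}$ preserves smooth functions and is differentiable on them. By (\ref{flip}) and (\ref{ccr}),
$$
[\mathcal C_e,U_e]=\sum_\alpha\big(2\tau_\alpha J_e^\alpha U_e-\tau_\alpha^2U_e\big)=2NP_eU_e ,
$$
and thus $i[H,U_e]=iP_eU_e$. The Casimir operators commute with $P_e$. The last identity of (\ref{ident}) then gives
$$
i[H,P_e]=i\beta\sum_\sigma\nabla_e(U_\sigma+U_\sigma^*)=\Phi_e(U),
$$
where $U_\sigma^*$ is read as the holonomy of the reversed loop. Hence $P_e(t)=P_e+B_e(t)$ on smooth vectors, which form a core for both sides. Differentiating $e^{-itP_e}U_e(t)$ on smooth vectors yields (\ref{mild}). \fin

\noindent{\bf Proof of Thm.~\ref{main}.} The first statement is Proposition~\ref{propP}(i). Suppose that $\mu$ is the Wigner measure, so that $(P)$ holds by Proposition~\ref{propP}(ii). We claim that for $X_1,\dots,X_k\in\D$,
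\begin{equation}\label{general}
\lim_{N\to\infty}\Tr\Big[\rho_N\prod_{j=1}^k\tr X_j(t_j,\bU)\Big]=\int_\Z\prod_{j=1}^kz(X_j(t_j))\,d\mu(z).
\end{equation}
Assume first that each $X_j$ is a Dyson term (\ref{term}). The expectation on the left is then an integral, against a finite product measure, of quantities $\Tr[\rho_Nw_1^N\cdots w_k^N]$. The words $w_j$ contain the letters $e^{isp_e}$, so they are in general not localized. These quantities are bounded by $1$, and they converge pointwise by $(P)$. The functions $z(w_j)$ are Borel in $z$ and continuous in the parameters $s$. Dominated convergence and Fubini's theorem give (\ref{general}).

The claim extends to finite sums by multilinearity. It extends to $\D$ because the approximation is uniform over all fields, hence in $N$ and in $z$.

By Lemmas~\ref{dyson} and \ref{heis}, $X_j(t,\bu)=w_j(\bu(t))$ belongs to $\D$ and satisfies
$$
\tr X_j(t,\bU)=w_j^N(t),\qquad z(X_j(t))=\bF_t(z)(w_j).
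$$
So (\ref{general}) is (\ref{limit}). \fin

\begin{remark}
Each word in the expansion of $u_e(t)$ follows a path with the same end points as $e$, and each letter $e^{isp_{e'}}$ is inserted at the origin of $e'$. The evolution of Wilson loops therefore involves only gauge invariant initial data.
\end{remark}

\section{Proofs of Thm.~\ref{comm} and Thm.~\ref{vac}}

\noindent{\bf Proof of Thm.~\ref{comm}.} Apply Lemma~\ref{stab} with $\bu=\tilde\bu=\bU$ and $T=1\otimes W_\gamma$. Then $x(0)=0$, and $y(0)\le N^{-2}n_\gamma$ by (\ref{ident}). Hence
\begin{equation}\label{xy}
\|[U_e(t),W_\gamma]\|\le N^{-2}(\mathsf s(t)n_\gamma)_e,\qquad \|[P_e(t),W_\gamma]\|\le N^{-2}(\mathsf c(t)n_\gamma)_e .
\end{equation}
The entries of $M^n$ are at most $\kappa^{2n}$, and they vanish between links at distance larger than $n$. So (\ref{path}) gives (\ref{lr}). The last statement follows by applying ${\rm tr}$. \fin

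\begin{remark}
The rescaled commutators also have a limit. Given a field, consider the linearization of (\ref{ym}),
$$
\partial u_e(t)=iu_e(t)\int_0^tu_e(s)^*\,\partial p_e(s)\,u_e(s)\,ds,\qquad
\partial p_e(t)=\nabla_eu_\gamma+\int_0^t\partial\Phi_e(u(s))\,ds,
$$
where $\partial$ obeys the Leibniz rule and $\partial(u_e^*)=-u_e^*(\partial u_e)u_e^*$. Iteration converges, with the majorants of Lemma~\ref{stab}, to a unique solution, which lies in $\D$. For the field $\bU$ this solution is $\partial=N^2[\,\cdot\,,W_\gamma]$, by (\ref{ident}) and (\ref{key}). Under the assumptions of Thm.~\ref{main}, (\ref{general}) gives
$$
\lim_{N\to\infty}N^2\,\Tr\big[\rho_N[W_{\gamma'}(t),W_\gamma]\big]=\int_\Z z\big(\partial u_{\gamma'}(t)\big)\,d\mu(z).
$$
This is the form taken here by the correspondence between commutators and Poisson brackets.
\end{remark}

Let $\H_n\subset\H$ be the space of polynomials of degree at most $n$ in the entries of the link variables and their conjugates. It is invariant under all the $\pi_e$.

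\begin{lem}\label{proj}
Let $e\ne e'$ be oriented links and $n\le N$. On $\cz^N\otimes\H_n$,
$$
\|E_e^2-E_e\|\le\frac{8n}N,\qquad\|E_eE_{e'}\|\le\frac{8n}N .
$$
\end{lem}
\proof Let $V=\cz^N$. As a representation of $U(N)\times U(N)$ through $(\pi_e,\pi_{e'})$, the space $\H_n$ is a quotient of a direct sum of representations $A\otimes A'$. Here $A$ and $A'$ are tensor products of at most $n$ factors $V$ or $\bar V$, and each is acted on by one copy of $U(N)$. Every irreducible component of $\H_n$ is thus unitarily equivalent to a subrepresentation of such a product. It suffices to prove the bounds on $V\otimes A\otimes A'$.

By (\ref{flip}), a factor $V$ of $A$ contributes $-N^{-1}$ times a flip to $E_e$. A factor $\bar V$, in position $j$, contributes the projection $\Pi_j$ onto the invariant vector of $V\otimes\bar V$. So $E_e=Q+G$ with $Q=\sum_j\Pi_j$ and $\|G\|\le n/N\le1$. Likewise $E_{e'}=Q'+G'$.

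Two projections in different positions satisfy $\|\Pi_j\Pi_k\|=1/N$. Let $I$ be the summation map from $\bigoplus_j{\rm Ran}\,\Pi_j$ to $V\otimes A\otimes A'$, and define $I'$ in the same way for $e'$. Then
$$
Q=II^*,\qquad\|I^*I-1\|\le n/N,\qquad\|I^*I'\|\le n/N .
$$
Consequently $\|Q\|,\|Q'\|\le2$. Both $Q^2-Q=I(I^*I-1)I^*$ and $QQ'=I(I^*I')I'^*$ have norm at most $2n/N$. The terms containing $G$ or $G'$ add at most $6n/N$. \fin

\noindent{\bf Proof of Thm.~\ref{vac}.} We begin with (\ref{var}). The eigenvalue of $\mathcal C_e$ for the highest weight $m_1\ge\dots\ge m_N$ is
$$
\sum_im_i^2+\sum_{i<j}(m_i-m_j),
$$
which is at least $N$ unless $m=0$. So $\sum_e\mathcal C_e\ge N$ on the orthogonal complement of $\Omega$.

Let $\psi=W_\gamma(t)\Omega$. For $v\in\cz^N$ we have $E_e(v\otimes\Omega)=0$, and hence $E_e(v\otimes\psi)=[E_e,W_\gamma(t)](v\otimes\Omega)$. Moreover $\|[E_e,W_\gamma(t)]\|=\|[P_e(-t),W_\gamma]\|$. By (\ref{ident}) and (\ref{xy}),
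$$
\sum_{e\in\E}\la\psi,\mathcal C_e\psi\ra\le N^3\cdot N^{-4}\,\|\mathsf c(t)n_\gamma\|_{\ell^2}^2\le N^{-1}|\gamma|^2\cosh^2(\kappa t).
$$
Dividing by the gap $N$ proves (\ref{var}).

To prove (\ref{mean}), we first reduce to the one-site equations. On $\K=\ell^2(\Lambda)\otimes\cz^N\otimes\H$ define, for every direction $a$,
$$
\hat U_a=\sum_x|x\ra\la x+\hat a|\otimes U_{(x,a)},\qquad\hat E_a=\sum_x|x\ra\la x|\otimes E_{(x,a)} .
$$
Then $\hat U_{-a}=\hat U_a^*$, and (\ref{ident}) gives
\begin{equation}\label{split}
\hat U_a=\hat E_a\hat U_a+\hat U_a\hat E_{-a}.
\end{equation}
By Lemma~\ref{heis}, the operators $(\hat U_a(t),\hat E_a(t)-\frac12)_{a>0}$ solve (\ref{master}). Let $x$ be the base point of $\gamma$, let $v\in\cz^N$ be a unit vector, and put $\Xi=\delta_x\otimes v\otimes\Omega$. Then $\hat E_a\Xi=0$ for all $a$, and
\begin{equation}\label{fold}
\la\Xi,\hat U_{a_1}(t)\cdots\hat U_{a_n}(t)\Xi\ra=\la v\otimes\Omega,U_\gamma(t)\,v\otimes\Omega\ra .
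\end{equation}

Set $K=\lfloor\sqrt N\rfloor$, $\varepsilon=8K/N$ and $\K_n=\ell^2(\Lambda)\otimes\cz^N\otimes\H_n$. The operator $\hat E_a$ preserves $\K_n$, and $\hat U_a$ maps $\K_n$ into $\K_{n+1}$. By Lemma~\ref{proj},
\begin{equation}\label{rel}
\|\hat E_a\hat E_b-\delta_{ab}\hat E_a\|\le\varepsilon\quad\mbox{on }\K_K .
\end{equation}
In particular $\hat E_a\le1+\varepsilon$ on $\K_K$. The relations (\ref{split}) and (\ref{rel}) hold with $\varepsilon=0$ for $(u_a,q_a)$. There they express the classical splitting of a generator of $\mathbb F_d$ into two partial isometries (see \cite{Spi}). We use them to construct an approximate intertwiner.

Let $\ell^2_n\subset\ell^2(\mathbb F_d)$ be spanned by the reduced words of length at most $n$. Define $T_0$ on $\ell^2_K$ by
$$
T_0\delta_1=\Xi,\qquad T_0\,\delta_{g_{b_1}\cdots g_{b_n}}=\hat E_{b_1}\hat U_{b_1}\cdots\hat E_{b_n}\hat U_{b_n}\Xi\quad\mbox{for reduced words}.
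$$
It maps $\ell^2_n$ into $\K_n$. A vector $\xi\in\ell^2_n$, with $1\le n\le K$, has the orthogonal decomposition $\xi=c\,\delta_1+\sum_bu_b\xi_b$, where $\xi_b=u_b^*q_b\xi\in\ell^2_{n-1}$. Then
\begin{equation}\label{rec}
T_0\xi=c\,\Xi+\sum_b\hat E_b\hat U_bT_0\xi_b ,
\end{equation}
and the first term is orthogonal to the others. By (\ref{rel}), vectors $\eta_b\in\K_K$ satisfy
$$
\Big\|\sum_b\hat E_b\eta_b\Big\|^2\le\big(1+(2d+1)\varepsilon\big)\sum_b\|\eta_b\|^2 .
$$
Induction on $n$ gives $\|T_0\|^2\le(1+(2d+1)\varepsilon)^K\le e^{8(2d+1)}$.

Put $R_a=\hat E_aT_0-T_0q_a$. By (\ref{rec}),
$$
R_a\xi=\sum_b(\hat E_a\hat E_b-\delta_{ab}\hat E_a)\hat U_bT_0\xi_b ,
$$
so $\|R_a\|\le C_d\varepsilon$. Next let $\xi\in\ell^2_{K-1}$. If $q_{-a}\xi=0$, then $T_0u_a\xi=\hat E_a\hat U_aT_0\xi$, and (\ref{split}) gives
$$
(\hat U_aT_0-T_0u_a)\xi=\hat U_aR_{-a}\xi .
$$
If $q_{-a}\xi=\xi$, write $\xi=u_{-a}\xi'$ with $q_a\xi'=0$. The previous identity, applied to $-a$ and $\xi'$, gives
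$$
(\hat U_aT_0-T_0u_a)\xi=-R_a\xi' .
$$
Thus $\|\hat U_aT_0-T_0u_a\|\le C_d\varepsilon$ on $\ell^2_{K-1}$.

Let $m$ be the multiplication by $(1-|g|/K)_+$ on $\ell^2(\mathbb F_d)$, where $|g|$ is the word length. It commutes with $q_a$ and has range $\ell^2_{K-1}$. The commutator $[u_a,m]$ has range in $\ell^2_K$ and norm at most $1/K$. For $T=T_0m$ we have
$$
\hat E_aT-Tq_a=R_am,\qquad \hat U_aT-Tu_a=(\hat U_aT_0-T_0u_a)m+T_0[u_a,m].
$$
Both operators have norm at most $C_dN^{-1/2}$. Lemma~\ref{stab}, for the one-site lattice, now gives
$$
\big\|\hat U_{a_1}(t)\cdots\hat U_{a_n}(t)\,T-T\,u_{a_1}(t)\cdots u_{a_n}(t)\big\|\le C_d\,|\gamma|\,(1+|t|)\,e^{\kappa|t|}N^{-1/2}.
$$
Finally $T\delta_1=\Xi$, and $T^*\Xi=\delta_1$ because $\hat E_b\Xi=0$. Take the matrix element between $\Xi$ and $\delta_1$, use (\ref{fold}), and average over an orthonormal basis of vectors $v$. This proves (\ref{mean}). \fin

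\begin{remark}
The limit is not a trace. Indeed $\la\delta_1,q_a\delta_1\ra=0$, whereas $\la\delta_1,u_a^*q_au_a\delta_1\ra=1$. The canonical commutation relations survive in this way. Although (\ref{ym}) has the form of the classical lattice Yang--Mills equations, its initial data here are not limits of ordinary random matrices.
\end{remark}

\section{Examples}

\noindent\underline{\bf Models:}

\noindent
M1) For $d=2,3$ and $\beta=2/\lambda^2$, the operator $\frac\lambda2H$ is, up to a constant, the Kogut--Susskind Hamiltonian with 't~Hooft coupling $\lambda=g^2N$. In its time unit the rate $\kappa$ becomes $2\sqrt{2(d-1)}$, for every $\lambda$.\\
M2) For $L=1$, (\ref{ham}) is the Hamiltonian Eguchi--Kawai model of $d$ unitary matrices.\\
M3) The condition $(H0)$ does not depend on $\beta$ and is preserved by each evolution. By Remark~\ref{push}, Thm.~\ref{main} therefore extends to piecewise constant couplings $\beta(t)$, with the composition of the corresponding flows.

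\bigskip
\noindent\underline{\bf Sequences of states:}

\noindent
1) States supported in a spectral subspace $\{H\le cN^2\}$ satisfy $(H0)$. This covers ground states and microcanonical states of energy $O(N^2)$. When $\rho_N$ commutes with $H$, each of its Wigner measures is invariant under $\bF_t$.\\
2) For $\theta\in\cz$, let $\psi_N$ be the normalized multiple of $\exp(\theta N^2\sum_\sigma(W_\sigma+W_\sigma^*))$. By (\ref{ident}), $\|E_e(v\otimes\psi_N)\|\le4(d-1)|\theta|\,\|v\|$, so $(H0)$ holds. The probability density $|\psi_N|^2$ is the Wilson measure on $\Lambda$, at an arbitrary coupling. Thm.~\ref{main} applies whether or not this measure factorizes.\\
3) For $\theta=0$ we recover $\Omega$, whose evolution is described by Thm.~\ref{vac}. For a plaquette, a Taylor expansion of (\ref{master}) shows that the term of $\mathsf w_\sigma(t)$ which is linear in $\beta$ begins with $2\beta t^2$. This agrees with the first order term $\beta(1-\cos2t)$ of perturbation theory at finite $N$ and $L\ge3$.\\
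4) Some bound on the energy is needed. Let $L\ge2$ and $\psi_N=(\det U_\sigma)^{k_N}$, with integers $k_N$ such that $k_N/N\to\infty$. If $e$ is the first link of $\sigma$, then $E_e(v\otimes\psi_N)=(k_N/N)\,v\otimes\psi_N$. The expectation of $\tr(1+P_e^2)^{-1}$ tends to zero, while $z((1+p_e^2)^{-1})>0$ on $\Z$. No subsequence has a Wigner measure.

\end{document}
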